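\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{hyp}[theorem]{Hypothesis}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sk}{\delta^{\diamond}}
\newcommand{\ep}{\varepsilon}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}\ }

\begin{document}
\title[Euler scheme for fBm driven SDEs on path space]{Euler scheme for SDEs driven by fractional Brownian motions: convergence in law on path space}
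\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the modified Euler scheme with $n$ steps for an equation with smooth bounded coefficients, driven by a fractional Brownian motion with Hurst parameter $1/4<H<1/2$. For uniformly elliptic equations we prove that the law of the whole Euler path is at Wasserstein distance $O(n^{1-4H})$, for the supremum norm, from the law of the solution. The same rate holds without any nondegeneracy for path functionals with a Lipschitz derivative, and in total variation at the final time under H\"ormander's condition. Examples show that the exponent is optimal, and that H\"ormander's condition does not suffice for the Wasserstein bound. The proof combines the continuity equation with a Malliavin integration by parts performed one frequency scale at a time.
\end{abstract}
\maketitle

\section{Introduction}

Let $x$ be a $d$-dimensional fractional Brownian motion (fBm) with Hurst parameter $\frac14<H<\frac12$. We study the approximation of the equation
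\begin{equation}\label{sde}
dy_t=V_0(y_t)\,dt+V(y_t)\,dx_t,\qquad y_0=a\in\R^m,\quad t\in[0,T],
\end{equation}
where $V_0$ and the columns $V_1,\dots,V_d$ of $V$ belong to $C_b^\infty(\R^m;\R^m)$. The equation is driven by the canonical geometric rough path above $x$, whose construction requires $H>1/4$; see \cite{CQ,FV}.

Practical schemes for \eqref{sde} use only increments $\delta x_{st}=x_t-x_s$. One may replace the iterated integrals of $x$ by products of increments \cite{DNT,FR}, or by their expectations \cite{HLN,LT}. The second choice gives the modified Euler scheme. With $\Delta=T/n$, $t_k=k\Delta$ and $\partial V_iV_j=(\nabla V_i)V_j$, it is defined by $y^n_0=a$ and, for $t\in[t_k,t_{k+1}]$,
\begin{equation}\label{euler}
y^n_t=y^n_{t_k}+V_0(y^n_{t_k})(t-t_k)+V(y^n_{t_k})\delta x_{t_kt}+\frac12\sum_{j=1}^d\partial V_jV_j(y^n_{t_k})(t-t_k)^{2H}.
\end{equation}
For $H>1/3$, Liu and Tindel \cite{LT} showed that its strong rate is $n^{1/2-2H}$. In the same range, Le\'on, Liu and Tindel \cite[Theorem 1.1]{LLT} proved the weak estimate
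\begin{equation}\label{old}
|\E f(y^n_t)-\E f(y_t)|\le C n^{1-4H+\ep}\qquad\text{for } f\in C^4_b,\ \ep>0.
\end{equation}

Many quantities of interest are not of the form \eqref{old}. A running maximum, for instance, depends on the whole path and is only Lipschitz continuous. The error for all such functionals is measured by the Wasserstein distance
\[
\cW_p(y^n,y)=\inf\ \E\Big[\sup_{t\le T}|u_t-u'_t|^p\Big]^{1/p},
\]
where the infimum runs over couplings $(u,u')$ of the laws of $y^n$ and $y$. Driving both processes by the same noise gives only the strong rate. Our main result is that a better coupling doubles the exponent, under the following condition.

\begin{hyp}\label{hyp}
There are $g_{ij}\in C_b^\infty(\R^m;\R^d)$ such that $\partial V_iV_j=Vg_{ij}$ for $1\le i,j\le d$.
\end{hyp}

This holds for every uniformly elliptic equation: if $VV^*\ge c\,\mathrm{Id}$, take $g_{ij}=V^*(VV^*)^{-1}\partial V_iV_j$.

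\begin{theorem}\label{thm:W}
Let $\frac14<H<\frac12$ and assume Hypothesis \ref{hyp}. For every $p\ge1$ there is a constant $C$ such that, for all $n$,
\[
\cW_p(y^n,y)\le C\,n^{1-4H}.
\]
In particular, $|\E F(y^n)-\E F(y)|\le C\,\mathrm{Lip}(F)\,n^{1-4H}$ for every Lipschitz functional $F$ on $C([0,T];\R^m)$.
\end{theorem}

The method also covers degenerate equations. We say that H\"ormander's condition holds if $V_1,\dots,V_d$ and the brackets $[V_{i_1},[\dots,[V_{i_r},V_j]\dots]]$, with $0\le i_1,\dots,i_r\le d$ and $1\le j\le d$, span $\R^m$ at the point $a$.

\begin{theorem}\label{thm:deg}
Let $\frac14<H<\frac12$. Hypothesis \ref{hyp} is not assumed.
\begin{enumerate}[label=\rm(\roman*)]
\item There is a constant $C$ such that, for all $n$ and all Fr\'echet differentiable functionals $F$ on $C([0,T];\R^m)$,
\[
|\E F(y^n)-\E F(y)|\le C\big(\sup\|dF\|+\mathrm{Lip}(dF)\big)\,n^{1-4H}.
\]
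\item Under H\"ormander's condition there is a constant $C$ such that, for all $n$ and all bounded Borel functions $f$,
\[
|\E f(y^n_T)-\E f(y_T)|\le C\|f\|_\infty\,n^{1-4H}.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:low}
Let $\frac14<H<\frac12$.
\begin{enumerate}[label=\rm(\roman*)]
\item There are a uniformly elliptic equation, a function $f\in C_b^\infty$ and $c>0$ such that $|\E f(y^n_T)-\E f(y_T)|\ge c\,n^{1-4H}$ for large $n$.
\item There is an equation satisfying H\"ormander's condition with the following property. For each $\alpha\in[1,2)$ there are $c>0$ and a Lipschitz functional $F$, with $(\alpha-1)$-H\"older derivative if $\alpha>1$, such that $|\E F(y^n)-\E F(y)|\ge c\,n^{-\alpha(2H-1/2)}$ for large $n$.
\end{enumerate}
\end{theorem}

Thus the exponent is optimal in all three upper bounds. Moreover, Hypothesis \ref{hyp} cannot be replaced by H\"ormander's condition in Theorem \ref{thm:W}, and the smoothness of $F$ cannot be lowered in the H\"older scale in Theorem \ref{thm:deg}(i). These results relate to earlier work as follows.

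\begin{enumerate}[wide,labelindent=0pt,label=(\alph*)]
\item Compared with \eqref{old}, the loss $\ep$ disappears, the range of $H$ extends down to $1/4$, and the test function may be less regular and depend on the path. On the other hand, \cite{LLT} needs only $V\in C_b^4$. We assume smooth coefficients and have not tried to minimize the number of derivatives. Our lower bounds are given by examples, and are not claimed for every equation.
\item For Brownian motion, Alfonsi, Jourdain and Kohatsu-Higa \cite{AJK} obtained $\cW_p=O(n^{-2/3+\ep})$ for one-dimensional elliptic equations. Cl\'ement and Gloter \cite{CG} obtained $O(n^{-1}\log n)$ for a linear diffusion coefficient. Other schemes were treated by coupling in \cite{CMT,D2,FL}. These constructions use the independence of Brownian increments. We know of no earlier bound on $\cW_p$ that improves on the strong rate for \eqref{euler} when $H<1/2$.
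\item The Brownian counterparts of Theorem \ref{thm:deg} are due to Kov\'acs and Lindner \cite{KL}, for smooth path functionals, and to Bally and Talay \cite{BT}, for measurable functions. For Gaussian drivers, the discretization error of expected signatures is studied in \cite{Hub}.
\end{enumerate}

Here is the idea of the proof. We join two schemes by a segment $Y^\theta$, $\theta\in[0,1]$. The velocity $\partial_\theta Y^\theta$ is essentially a weighted sum of centered products of two increments, and it has the size of the strong error. However, the evolution of the law is unchanged if we use another velocity with the same conditional expectation given $Y^\theta$. Under Hypothesis \ref{hyp}, each term of the sum is a derivative of the path along some direction of the noise. We decompose in frequency, as in Bony's paraproduct, and exchange the low-frequency part of this direction with the Gaussian factor of highest frequency. The path is then differentiated only along oscillating directions, where the H\"older regularity of its Malliavin derivative gives a gain. The length scale $\ell$ contributes $n^{-1}\ell^{4H-2}$, and the scale $\ell=1/n$ dominates.

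Several ingredients come from earlier work. The duality approach to weak errors is used in \cite{CKL,LLT}, and the continuity equation is applied to Euler marginals in \cite{AJK2}. Our stability estimates use local expansions in the manner of \cite{D1,Ba}, a random partition in the spirit of \cite{CLL}, and Inahama's use of independent copies of the noise \cite{I}.

Section \ref{s2} contains the preliminary results, and Section \ref{s3} the uniform estimates on the schemes and their derivatives. Theorems \ref{thm:W} and \ref{thm:deg} are proved in Section \ref{s4}, and Theorem \ref{thm:low} in Section \ref{s5}.

\begin{notation}
By scaling we take $T=1$, and we may assume $n\ge2$. The intervals $I_k=[t_k,t_{k+1})$ are called cells, and sums over $k$ run from $0$ to $n-1$. For a function $\kappa$ on $\R$ we put $\kappa_k=\kappa(\cdot-t_k)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $\|f\|_{C^N}=\sum_{i\le N}\|\nabla^if\|_\infty$. We fix an even smooth function $\chi$ with $\1_{[-1,1]}\le\chi\le\1_{[-2,2]}$. Constants, including those implied by $\lesssim$, do not depend on $n$, $\theta$, or time and scale indices.

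For a discrete path $\zeta=(\zeta_l)_{0\le l\le n}$ and generic indices $l<l'$, we abbreviate
\[
\delta\zeta=\zeta_{l'}-\zeta_l,\qquad \tau=t_{l'}-t_l .
\]
Finally, $\eta=H(1-2H)\in(0,H)$.
\end{notation}

\section{Preliminary results}\label{s2}

\subsection{Malliavin calculus for $x$}
Extend $x$ to a two-sided fBm. Let $\cH$ be the completion of the $\R^d$-valued step functions for the norm $\|\phi\|_\cH=\|X(\phi)\|_2$, where $X(\phi)=\int\phi\cdot dx$. Let $\cC$ be the Fourier multiplier with symbol $c_H|\omega|^{1-2H}$. For a suitable $c_H>0$,
\begin{equation}\label{norm}
\|\phi\|_\cH^2=\int_\R\phi\cdot\cC\phi=\frac{H(1-2H)}2\iint_{\R^2}\frac{|\phi(s)-\phi(t)|^2}{|s-t|^{2-2H}}\,ds\,dt .
\end{equation}
We refer to \cite{N} for the derivative $D$, the Skorohod integral $\sk$ and the Sobolev norms $\|\cdot\|_{q,p}$. If $U$ is a smooth function of finitely many increments, then $s\mapsto D_sU$ is a step function, which we take right-continuous. For $\kappa\in L^1(\R;\R^d)$ we set $\partial_\kappa U=\int D_sU\cdot\kappa(s)\,ds$. Then $\langle DU,\phi\rangle_\cH=\partial_{\cC\phi}U$, so that for deterministic $\phi$ and smooth $G$,
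\begin{equation}\label{ibp}
U\,\sk(G\phi)=\sk(UG\phi)+G\,\partial_{\cC\phi}U,\qquad \E[U\,\sk(G\phi)]=\E[G\,\partial_{\cC\phi}U].
\end{equation}
The Wick product $X(\phi)\diamond X(\phi')=X(\phi)X(\phi')-\langle\phi,\phi'\rangle_\cH$ equals $\sk(X(\phi')\phi)$.

\begin{notation}
For a number $r$, we write $U=\cO(r)$ if $\|U\|_{q,p}\le C_{q,p}\,r$ for all $q\ge0$ and $p\ge2$. We write $U_k=\cO_2(r)$ if $U_k=\cO(u_k)$ for numbers $u_k$ with $\Delta\sum_ku_k^2\le r^2$.
\end{notation}

By H\"older's inequality, $\cO(r)\cO(r')=\cO(rr')$. Suppose that $U_k=\cO_2(r)$, and that $\|\sum_k\alpha_k\phi_k\|_\cH^2\le\Lambda\sum_k\alpha_k^2$ for all real $\alpha_k$. Then
\begin{equation}\label{meyer}
\sum_kU_k=\cO(r/\Delta),\qquad \sk\Big(\sum_kU_k\phi_k\Big)=\cO\big(r\sqrt{\Lambda/\Delta}\big).
\end{equation}
For the second bound, note that $\|D^i\sum_kU_k\phi_k\|^2\le\Lambda\sum_k\|D^iU_k\|^2$. Then use Minkowski's inequality and the continuity of $\sk$ from $\mathbb D^{q+1,p}(\cH)$ to $\mathbb D^{q,p}$ \cite[Proposition 1.5.7]{N}. In the same way, $\sk(G\phi)=\cO(r\|\phi\|_\cH)$ if $G=\cO(r)$.

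We also use Kolmogorov's criterion in the following form. If $\zeta_0=0$, then
\begin{equation}\label{kolm}
\|\delta\zeta\|_p\le C_p\,r\tau^\eta\ \text{ for all }p,l,l'\quad\Longrightarrow\quad\big\|\max_l|\zeta_l|\big\|_p\le C'_p\,r\ \text{ for all }p.
\end{equation}

The next lemma serves as a substitute for independence.

\begin{lemma}\label{dec}
Let $J_1,\dots,J_r$ be disjoint intervals, and let $Z_i\in L^2$ be a function of finitely many increments of $x$ inside $J_i$.
\begin{enumerate}[label=\rm(\roman*)]
\item If the $Z_i$ are nonnegative, then $\E\prod_iZ_i\le\prod_i\|Z_i\|_2$.
\item If the $Z_i$ are centered, then $\|\sum_iZ_i\|_2^2\le2\sum_i\|Z_i\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi^i$ be a step function supported in $J_i$. For given $s,t$, at most two of the differences $\phi^i(s)-\phi^i(t)$ are nonzero. Hence \eqref{norm} gives $\|\sum\phi^i\|_\cH^2\le2\sum\|\phi^i\|_\cH^2$. This says that the joint covariance matrix of the $r$ Gaussian vectors involved is at most twice its block diagonal part. Under exactly this condition, (i) is \cite[Theorem 1(i)]{CDP}. For (ii), we may assume by truncation that the $Z_i$ are bounded. Apply (i) to $1+\ep Z_i$ and compare the terms of order $\ep^2$. This gives $2\sum_{i<j}\E Z_iZ_j\le\sum_i\E Z_i^2$.
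\end{proof}

\subsection{A transport inequality}

\begin{lemma}\label{transport}
Let $Z^\theta$ and $\zeta^\theta$, $\theta\in[0,1]$, be random vectors in a finite-dimensional normed space, continuous in $\theta$. Suppose that $\frac d{d\theta}\E F(Z^\theta)=\E\,dF(Z^\theta)[\zeta^\theta]$ for all $F\in C_c^\infty$. Then, for $p>1$ and for the distance given by the norm,
\[
\cW_p(Z^0,Z^1)\le\sup_\theta\|\zeta^\theta\|_p .
\]
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Take $\theta$ uniform and independent of everything else, and write $\E[\zeta^\theta\mid\theta,Z^\theta]=v_\theta(Z^\theta)$. The laws of $Z^\theta$ solve the continuity equation with velocity $v$, and $\int_0^1\E|v_\theta(Z^\theta)|^pd\theta<\infty$. By the superposition principle \cite[Theorem 8.2.1]{AGS}, there is a random absolutely continuous curve $\gamma$ such that $\dot\gamma_\theta=v_\theta(\gamma_\theta)$ and $\gamma_\theta$ has the law of $Z^\theta$. By Jensen's inequality, $\E|\gamma_1-\gamma_0|^p\le\int_0^1\E|\zeta^\theta|^pd\theta$.
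\end{proof}

\subsection{One-step schemes}\label{s2.3}
Let $\xi_k=(\xi'_k,\xi''_k)\in\R^{2d}$ be the increments of $x$ over the two halves of $I_k$. A \emph{weight} is a smooth function $w(z,\xi,u,v)$ on $\R^m\times\R^{2d}\times[0,1]^2$, independent of $n$, such that $w$ and each of its derivatives is bounded by $Ce^{C|\xi|}$. We always evaluate weights at $(u,v)=(\Delta^{2H},\Delta)$, and write $w(z,\xi_k)$.

The \emph{order} of a monomial in $(\xi,u,v)$ is its degree when $u$ and $v$ are counted twice. A monomial of order $r$, evaluated at $(\xi_k,\Delta^{2H},\Delta)$, is $\cO(\Delta^{rH})$. By Taylor's formula, a weight differs from its Taylor terms of order less than $r$ by a finite sum of weights multiplied by monomials of order at least $r$.

\begin{Def}\label{def}
Let $\psi$ be an $\R^m$-valued weight, and let $A^r_k(z)$ be the part of order $r$ in the Taylor expansion of $\psi(z,\xi_k)$. We call $\psi$ a \emph{scheme} if
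\[
A_k^0=0,\qquad A^1_k=V\,\delta x_{t_kt_{k+1}},\qquad \E A^2_k=\Delta V_0+\frac12\Delta^{2H}\sum_j\partial V_jV_j .
\]
We then set $\Psi_k(z)=z+\psi(z,\xi_k)$, $\Psi_{kl}=\Psi_{l-1}\circ\dots\circ\Psi_k$, $\Psi_{kk}=\id$ and $Y_k=\Psi_{0k}(a)$.
\end{Def}

Let $\exp$ denote the time-one flow of a vector field. We use three schemes:
\begin{align*}
\psi^{E}&=V(z)(\xi'+\xi'')+vV_0(z)+\tfrac u2\textstyle\sum_j\partial V_jV_j(z),\\
z+\psi^{W}&=\exp\big(V(\xi'+\xi'')+vV_0\big)(z),\\
z+\psi^{W'}&=\exp\big(V\xi''+\tfrac v2V_0\big)\circ\exp\big(V\xi'+\tfrac v2V_0\big)(z).
\end{align*}
The first is \eqref{euler}. The other two are the Wong--Zakai approximations with $n$ and $2n$ steps. The Wong--Zakai theorem for $H>1/4$ (see \cite{CQ} and \cite[Chapters 12 and 15]{FV}) gives
\begin{equation}\label{wz}
\max_k|Y^{W,n}_k-y_{t_k}|\longrightarrow0\quad\text{in probability}.
\end{equation}

From now on, $(\psi^0,\psi^1)$ is either $(\psi^E,\psi^W)$ or $(\psi^W,\psi^{W'})$, and
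\[
\psi^\theta=(1-\theta)\psi^0+\theta\psi^1 .
\]
This is again a scheme. The part of order two of $\psi^1-\psi^0$ is centered, so
\begin{equation}\label{diff}
(\psi^1-\psi^0)(z,\xi_k)=\sum_\alpha w_\alpha(z)Q^\alpha_k+\sum(\text{weight})\times(\text{monomial of order}\ge3).
\end{equation}
Here both sums are finite, $Q_k^\alpha$ runs over the Wick products of two coordinates of $\xi_k$, and each $w_\alpha$ is a fixed linear combination of the fields $\partial V_iV_j$.

\section{Uniform integrability of the schemes and their derivatives}\label{s3}

\subsection{Integrability of the discrete flow}

\begin{proposition}\label{flow}
For every scheme, all $N,p\ge1$ and all $0\le k<l\le n$,
\[
\big\|\,\|\Psi_{kl}-\id\|_{C^N}\big\|_p\lesssim(t_l-t_k)^H .
\]
For the schemes $\psi^\theta$ the constant does not depend on $\theta$.
\end{proposition}

\begin{proof}
Build a binary tree with root $I=[t_k,t_l)$ as follows. A node $J$ containing at least two cells is cut into a left part $J_1$ and a right part $J_2$, whose numbers of cells differ by at most one. The leaves are cells, and $|J_i|/|J|\in[\frac13,\frac23]$. The nodes at depth $j$ below $J$ are disjoint. There are at most $2^j$ of them, and their length is at most $2^{1-j}|J|$. Write $\Psi_J$ for the flow across $J$.

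\step{Step 1: Taylor coefficients.}
Starting from the $A^r_k$ at the leaves, define
\begin{align*}
A^1_J&=A^1_{J_1}+A^1_{J_2},\qquad A^2_J=A^2_{J_1}+A^2_{J_2}+\nabla A^1_{J_2}A^1_{J_1},\\
A^3_J&=A^3_{J_1}+A^3_{J_2}+\nabla A^2_{J_2}A^1_{J_1}+\nabla A^1_{J_2}A^2_{J_1}+\tfrac12\nabla^2A^1_{J_2}(A^1_{J_1},A^1_{J_1}).
\end{align*}
Each $A_J^r$ lies in a finite-dimensional space of $C_b^\infty$ vector fields that does not depend on $n$, $J$ or $\theta$. Its coordinates are polynomials of degree at most $r$ in the increments inside $J$.

We have $A^1_J=V\delta x_J$, and $\E A^3_J=0$ because $A_J^3$ is odd in $x$. Since $2\E[\delta x^j_{J_1}\delta x^j_{J_2}]=|J|^{2H}-|J_1|^{2H}-|J_2|^{2H}$, an induction gives
\[
\E A^2_J=|J|V_0+\tfrac12|J|^{2H}\textstyle\sum_j\partial V_jV_j .
\]
For $r=2,3$, unfolding the recursion gives $A^r_J=\sum_KB_K^r$, where $K$ runs over the nodes contained in $J$. The term $B_K^r$ is the sum of the product terms above, or $A_K^r$ itself if $K$ is a leaf. We treat $r=2$ first and then $r=3$. In each case the previous bounds and hypercontractivity give $\|B^r_K\|_2\lesssim|K|^{rH}$. Lemma \ref{dec}(ii), applied at each depth, yields
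\[
\|A^r_J-\E A^r_J\|_2\lesssim\sum_{j\ge0}2^{j/2}(2^{-j}|J|)^{rH}\lesssim|J|^{rH},
\]
because $rH>1/2$. Hence $\|A^r_J\|_2\lesssim|J|^{rH}$ for $r=1,2,3$.

Let $\varrho_J=\max_{r\le3}\|A^r_J\|_{C^{N+4}}^{1/r}$, increased by $|\xi_i|+\Delta^H$ if $J$ is a leaf $I_i$. By hypercontractivity, $\|\varrho_J\|_p\le C\sqrt p\,|J|^H$ for $p\ge2$, with $C$ independent of $p$. Fix $\gamma\in(\frac14,H)$ and set
\[
M_J=\max_{K\subset J}\,(|J|/|K|)^\gamma\varrho_K ,
\]
where the maximum is over nodes. Then $M_K\le(|K|/|J|)^\gamma M_J$ for $K\subset J$. For $p\ge2/(H-\gamma)$,
\begin{equation}\label{MJ}
\|M_J\|_p\le C\sqrt p\,|J|^H\sum_{j\ge0}2^{j/p}2^{-j(H-\gamma)}\le C'\sqrt p\,|J|^H .
\end{equation}

\step{Step 2: Good nodes.}
Put $\hat\Psi_J=\id+A^1_J+A^2_J+A^3_J$ and $R_J=\Psi_J-\hat\Psi_J$. We claim that there are constants $K_0$ and $c_0\le1$, with $K_0c_0^3\le1$, such that
\begin{equation}\label{good}
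M_J\le c_0\quad\Longrightarrow\quad\|R_J\|_{C^N}\le K_0M_J^4 .
\end{equation}
For leaves this is Taylor's formula, once $K_0$ is large. Suppose that $M_J\le c_0$ and that \eqref{good} holds for $J_1$ and $J_2$. Then $\|\Psi_{J_1}-\id\|_{C^N}\le CM_J$, with $C$ independent of $K_0$. Write
\[
R_J=R_{J_2}\circ\Psi_{J_1}+\big(\hat\Psi_{J_2}\circ\Psi_{J_1}-\hat\Psi_{J_2}\circ\hat\Psi_{J_1}\big)+\big(\hat\Psi_{J_2}\circ\hat\Psi_{J_1}-\hat\Psi_J\big).
\]
By the chain rule, the first two terms have norms at most $(1+CM_J)\|R_{J_2}\|_{C^N}$ and $(1+CM_J)\|R_{J_1}\|_{C^N}$. The third has norm at most $CM_J^4$, by Taylor's formula and the definition of $A^r_J$. Since $4\gamma>1$, the number $\kappa_0=\max_{1/3\le s\le2/3}(s^{4\gamma}+(1-s)^{4\gamma})$ is less than $1$, and
\[
\|R_J\|_{C^N}\le\big((1+Cc_0)\kappa_0K_0+C\big)M_J^4 .
\]
Choosing $K_0$ large and then $c_0$ small closes the induction. Call $J$ \emph{good} if $M_J\le c_0$, and \emph{bad} otherwise. For a good node, $\|\Psi_J-\id\|_{C^N}\le CM_J$.

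\step{Step 3: Bad nodes.}
Let $\pi_J=0$ if $J$ is good, $\pi_J=1$ if $J$ is bad and not a leaf, and $\pi_J=1+|\xi_i|$ if $J$ is a bad leaf $I_i$. Let $S=\sum_J\pi_J$. The maximal good nodes and the bad leaves partition $I$ into at most $1+S$ pieces. On a bad leaf, $\|\Psi_i-\id\|_{C^N}\le Ce^{C|\xi_i|}$. By the Fa\`a di Bruno formula, the quantity $|f|_N=1\vee\max_{1\le i\le N}\|\nabla^if\|_\infty^{1/i}$ satisfies $|f\circ g|_N\le C|f|_N|g|_N$. Composing the pieces gives $\|\Psi_I-\id\|_{C^N}\le e^{C(1+S)}$. Whether $I$ is good or bad, we conclude that
\[
\|\Psi_I-\id\|_{C^N}\le CM_Ie^{CS}.
\]
In view of \eqref{MJ}, it remains to bound the exponential moments of $S$.

By \eqref{MJ}, a node at depth $j$ is bad with probability at most $C\exp(-c4^{jH})$. For such a node and $\nu\ge1$, the Cauchy--Schwarz inequality gives
\[
\E e^{2\nu\pi_J}\le1+C\exp(C\nu^2-c4^{jH}).
\]
Let $S^{(j)}$ be the sum of the $\pi_J$ at depth $j$. Lemma \ref{dec}(i) yields $\log\E e^{\nu S^{(j)}}\le C2^j\exp(C\nu^2-c4^{jH})$. H\"older's inequality with exponents $p_j=(j+1)(j+2)$ now gives
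\[
\log\E e^{\nu S}\le C\sum_{j\ge0}2^j\exp\big(C\nu^2p_j^2-c4^{jH}\big)<\infty .\qedhere
\]
\end{proof}

\subsection{Estimates for the Malliavin derivatives}
Consider one of the schemes $\psi^\theta$. For an $\R^m$-valued weight $w$, define the discrete path $\Gamma^k=\Gamma^k[w]$ by
\[
\Gamma^k_l=\1_{\{l>k\}}\,\nabla\Psi_{k+1,l}(Y_{k+1})\,w(Y_k,\xi_k).
\]
It is the response of the scheme to a perturbation $w$ of the step number $k$. For $\kappa\in L^1$ set
\[
[\kappa]=\int|\kappa(u)|(|u|+\Delta)^H\,du .
\]

\begin{proposition}\label{der}
Let $\kappa,\kappa'\in L^1(\R;\R^d)$ and $g\in C_b^\infty$.
\begin{enumerate}[label=\rm(\roman*)]
\item $\delta Y=\cO(\tau^H)$, $g(Y_k)=\cO(1)$ and $\Gamma^k_l=\cO(1)$.
\item $\delta\Gamma^k=\cO_2(\tau^H)$, $\ \partial_{\kappa_k}\delta\Gamma^k=\cO_2(\tau^H\|\kappa\|_{L^1})$ and $\partial_{\kappa'_k}\partial_{\kappa_k}\delta\Gamma^k=\cO_2(\tau^H\|\kappa\|_{L^1}\|\kappa'\|_{L^1})$.
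\item If $\int\kappa=0$, then $\partial_{\kappa_k}\delta Y=\cO_2(\tau^\eta[\kappa])$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: Sobolev norms.} Let $x^{(0)}=x,x^{(1)},\dots,x^{(q)}$ be independent copies of $x$. For $\lambda\in\R^q$ put
\[
x^\lambda=\sum_{i=0}^q\sigma_i(\lambda)x^{(i)},\qquad\sigma_0=\prod_{j=1}^q\cos\lambda_j,\qquad\sigma_i=\sin\lambda_i\prod_{j>i}\cos\lambda_j .
\]
Since $\sum\sigma_i^2=1$, each $x^\lambda$ is a fBm. Let $U$ be a smooth function of finitely many increments. At $\lambda=0$, the derivative $\partial_{\lambda_1}\cdots\partial_{\lambda_q}U(x^\lambda)$ is the $q$-th differential of $U$ evaluated at $(x^{(1)},\dots,x^{(q)})$. Its conditional second moment given $x$ is $\|D^qU\|^2_{\cH^{\otimes q}}$.

For a random function $f(z;x)$, write $f=\cO^*(r)$ if, for all $q,N,p$, the $C^N$ norm of $(z,\lambda)\mapsto f(z;x^\lambda)$ is $\lesssim r$ in $L^p$. By the previous paragraph, $f=\cO^*(r)$ implies $f(a)=\cO(r)$. This notation is compatible with products and spatial derivatives. If $f=\cO^*(r)$ and $\Phi-\id=\cO^*(r')$ with $r'\le1$, then $f\circ\Phi=\cO^*(r)$ and $f\circ\Phi-f=\cO^*(rr')$.

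Now regard $\lambda$ as an additional state variable that does not move. The scheme driven by $x^\lambda$ then becomes a scheme in the sense of Definition \ref{def} on $\R^{m+q}$. Its driving fBm is $(x^{(0)},\dots,x^{(q)})$, and its vector fields are $(\sigma_iV_j,0)$ and $(V_0,0)$. Proposition \ref{flow} therefore gives
\begin{equation}\label{star}
\Psi_{kl}-\id=\cO^*\big((t_l-t_k)^H\big).
\end{equation}
Weights and their derivatives in $\xi$ are $\cO^*(1)$. Item (i) follows.

\step{Step 2: Proof of (ii).}
For $s\in I_i$, the operator $D_s$ is the derivative in $\xi_i'$ or in $\xi''_i$. Cut the flow at the cells containing $s_1,\dots,s_r$, and use the chain rule and \eqref{star}. This gives $D_{s_1}\cdots D_{s_r}\Gamma^k_l=\cO(1)$. Put
\[
\mu=\tau^H\1_{[0,1)}+\1_{[t_l,t_{l'})},\qquad\text{so that}\quad\|\mu\|_{L^2}\le2\tau^H .
\]
We claim that for $r=0,1,2$,
\begin{equation}\label{mu}
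D_{s_1}\cdots D_{s_r}\delta\Gamma^k=\cO\big(\mu(t_k)+\mu(s_1)+\dots+\mu(s_r)\big).
\end{equation}
This is clear if $k\ge l'$, or if one of the times $t_k,s_1,\dots,s_r$ lies in $[t_l,t_{l'})$. Otherwise $k<l$ and $\delta\Gamma^k=(\nabla\Psi_{ll'}-\mathrm{Id})(Y_l)\,\Gamma^k_l$. No $D_{s_i}$ acts on the map $\Psi_{ll'}$, so \eqref{star} gives the bound $\cO(\tau^H)$.

Since $\mu$ is constant on cells, the discrete Young inequality gives
\[
\Delta\sum_k\Big(\int|\kappa_k|\,\mu\Big)^2\le\|\kappa\|_{L^1}^2\|\mu\|_{L^2}^2 .
\]
Integrating \eqref{mu} against $\kappa_k$ and $\kappa_k'$ proves (ii).

\step{Step 3: Proof of (iii).}
For $s\in I_i$, each column of $D_sY$ has the form $\Gamma^i[w]$. Hence $D_s\delta Y=\cO(\mu(s))$ by \eqref{mu}.

Let $s\in I_i$ and $s'\in I_{i'}$ with $0\le i\le i'<n$, and put $v=|s-s'|+2\Delta$. We have $D_s\Psi_i=V+\cO^*(\Delta^H)$, and likewise for $s'$. By \eqref{star}, both $D_s\Psi_{i,i'+1}$ and $D_{s'}\Psi_{i,i'+1}$ equal $V+\cO^*(v^H)$. The chain rule then gives
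\[
(D_s-D_{s'})Y_j=\cO(v^H)\qquad\text{for } j>i'.
\]
Split $\R$ into the three sets $[0,t_l)$, $[t_l,t_{l'})$ and $\R\setminus[0,t_{l'})$. If $s$ and $s'$ lie in the same set, then
\[
(D_s-D_{s'})\delta Y=\cO(v^H\mu(s)).
\]
Indeed, on the first set $D_s\delta Y=(\nabla\Psi_{ll'}-\mathrm{Id})(Y_l)D_sY_l$. On the second $D_s\delta Y=D_sY_{l'}$, and on the third $D_s\delta Y=0$.

Now fix $u\in\R$ and take $s=t_k$, $s'=t_k+u$. There are at most $Cv/\Delta$ indices $k$ for which $s$ and $s'$ lie in different sets. For these we use the bound $\cO(\mu(s)+\mu(s'))$. Their contribution to $\Delta\sum_ku_k^2$ is $\lesssim\min(v,\tau^{2H})\le v^{2H}\tau^{2\eta}$. Therefore
\[
(D_{t_k+u}-D_{t_k})\delta Y=\cO_2\big((|u|+\Delta)^H\tau^\eta\big).
\]
Since $\int\kappa=0$, we have $\partial_{\kappa_k}\delta Y=\int(D_{t_k+u}-D_{t_k})\delta Y\cdot\kappa(u)\,du$. Minkowski's inequality finishes the proof.
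\end{proof}

\section{Weak convergence}\label{s4}

\subsection{A decomposition into scales}
Let $\ell_j=2^j\Delta$, and let $j_*$ be the first index with $\ell_{j_*}\ge1$. Let $S_0$ be the identity, and for $j\ge1$ let $S_j$ be the Fourier multiplier with symbol $\chi(\ell_j\omega)$. Each coordinate of $\xi_k$ equals $X(\phi_k)$, where $\phi$ is a basis vector $e_i$ times the indicator of one half of $I_0$. Take two such functions $\phi,\phi'$ and an index $0\le j<j_*$. At the scale $\ell=\ell_j$ we consider
\begin{equation}\label{bc}
b=(S_j-S_{j+1})\phi,\qquad c\in\{S_j\phi',\,S_{j+1}\phi'\}.
\end{equation}
For $h=\Delta^{-1}\1_{I_0}e_i$ we also set
\[
h^\lo=S_{j+1}h,\qquad h^\hi=h-h^\lo,\qquad\tilde h=\cC^{-1}h^\lo .
\]

\begin{lemma}\label{scale}
\begin{enumerate}[label=\rm(\roman*)]
\item For $\varphi\in\{b,c\}$,
\[
\|\cC\varphi\|_{L^1}\lesssim\Delta\ell^{2H-1},\qquad\|\varphi\|_\cH\lesssim\Delta\ell^{H-1},\qquad\Big\|\sum_k\alpha_k\varphi_k\Big\|_\cH^2\lesssim\Delta\ell^{2H-1}\sum_k\alpha_k^2 .
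\]
\item The functions $\cC b$ and $h^\hi$ have integral zero, and
\[
[\cC b]\lesssim\Delta\ell^{3H-1},\qquad[h^\hi]\lesssim\ell^H,\qquad\|h^\hi\|_{L^1}\lesssim1 .
\]
\item $\|\tilde h\|_\cH\lesssim\ell^{-H}$ and $\|\sum_k\alpha_k\tilde h_k\|_\cH^2\lesssim\Delta^{-1}\sum_k\alpha_k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating the covariance of $x$ gives
\[
\cC\1_{[0,t]}(u)=H\big(\mathrm{sgn}(u)|u|^{2H-1}-\mathrm{sgn}(u-t)|u-t|^{2H-1}\big).
\]
This function has $L^1$ norm $2t^{2H}$. A Schwartz function $f$ is a superposition of indicators of intervals with endpoints $0$ and $t$, with density $\pm f'(t)$. Hence $\cC f\in L^1$.

Write $f_\ell=\ell^{-1}f(\cdot/\ell)$, and let $\check\chi$ be the inverse Fourier transform of $\chi$. For $j\ge1$,
\[
\cC S_j\phi=\ell^{2H-1}(\cC\check\chi)_\ell*\phi,\qquad\cC b=\ell^{2H-1}f_\ell*\phi ,
\]
where $f$ is a fixed Schwartz function with integral zero. Since $\|\phi\|_{L^1}=\Delta/2$, the assertions on $\cC b$ and $\cC c$ follow.

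For $j=0$ we have $\|\cC\phi\|_{L^1}\lesssim\Delta^{2H}$. After rescaling to $\Delta=1$, the function $\cC b=(\mathrm{Id}-S_1)\cC\phi$ is a fixed integrable function with integral zero. It is $O(|u|^{2H-3})$ at infinity, because the derivative of $\cC\phi$ is. This proves the same assertions for $j=0$. Those on $h^\hi$ are immediate from $h^\lo=\check\chi_{2\ell}*h$.

Next, $\|\varphi\|_\infty\lesssim\Delta/\ell$ and $\sum_k|\varphi_k|\lesssim1$. Therefore $\|\varphi\|_\cH^2\lesssim\|\cC\varphi\|_{L^1}\Delta/\ell$ and $\sum_{k'}|\langle\varphi_k,\varphi_{k'}\rangle_\cH|\lesssim\|\cC\varphi\|_{L^1}$. Schur's test completes the proof of (i).

For (iii), let $f=\sum_k\alpha_kh_k$. Then
\[
\Big\|\sum_k\alpha_k\tilde h_k\Big\|_\cH^2=C\int|\omega|^{2H-1}\chi(2\ell\omega)^2|\hat f(\omega)|^2\,d\omega .
\]
For $f=h$ we have $|\hat f|\le1$, which gives the first bound. In general $f$ is supported in $[0,1]$, so $|\hat f|\le\|f\|_{L^2}$. Use this for $|\omega|\le1$, and Plancherel's theorem for $|\omega|>1$. The integral is then $\lesssim\|f\|_{L^2}^2=\Delta^{-1}\sum\alpha_k^2$.
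\end{proof}

We shall use repeatedly that, because $H<1/2$ and $\ell\le1$,
\begin{equation}\label{geo}
\ell^{3H-3/2}\le\ell^{4H-2},\qquad\sum_{j\ge0}\Delta\ell_j^{4H-2}\lesssim\Delta^{4H-1}.
\end{equation}

\subsection{A decomposition of the error}
Let $Y=Y^\theta$ be generated by $\psi^\theta$. We call a discrete path $\rho$ \emph{negligible} if $\rho_0=0$ and $\delta\rho=\cO(\Delta^{4H-1}\tau^\eta)$. By \eqref{kolm}, this implies $\|\max_l|\rho_l|\|_p\lesssim\Delta^{4H-1}$.

\begin{proposition}\label{decomp}
There is a negligible path $\rho$ such that
\begin{equation}\label{main}
\partial_\theta Y=\rho+\sum_{j<j_*}\ \sum_{(w,b,c)}\sk\Big(\sum_k\Gamma^k[w]\,X(c_k)\,b_k\Big).
\end{equation}
The inner sum has a bounded number of terms. In each of them, $w$ belongs to a fixed finite family of weights (depending affinely on $\theta$), and $b,c$ are as in \eqref{bc} at scale $\ell_j$. Under Hypothesis \ref{hyp}, the weights can be chosen so that
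\begin{equation}\label{ell}
\Gamma^k[w]=g(Y_k)\,\partial_{h_k}Y,\qquad g\in C_b^\infty(\R^m;\R),\quad h=\Delta^{-1}\1_{I_0}e_i .
\end{equation}
\end{proposition}

\begin{proof}
By the chain rule, $\partial_\theta Y=\sum_k\Gamma^k[\psi^1-\psi^0]$. We insert \eqref{diff}.

\step{Step 1: Terms of order at least three.}
If $Z_k=\cO(\Delta^{4H})$, then $\sum_k\Gamma^kZ_k$ is negligible by Proposition \ref{der}(ii) and \eqref{meyer}. This covers the monomials of order at least four.

A monomial of order three is odd in $\xi_k$. It is therefore a sum of at most three terms $\sk(P_k\phi_k)$, with $P_k=\cO(\Delta^{2H})$. Apply \eqref{ibp}, \eqref{meyer}, Proposition \ref{der}(ii) and Lemma \ref{scale}(i) with $j=0$:
\begin{align*}
\sum_k\delta\Gamma^k\,\sk(P_k\phi_k)&=\sk\Big(\sum_k\delta\Gamma^kP_k\phi_k\Big)+\sum_kP_k\,\partial_{\cC\phi_k}\delta\Gamma^k\\
&=\cO(\Delta^{3H-1/2}\tau^H)+\cO(\Delta^{4H-1}\tau^H).
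\end{align*}
These terms are negligible too. So, up to a negligible path, $\partial_\theta Y=\sum_\alpha\sum_k\Gamma^k[w_\alpha]Q^\alpha_k$.

\step{Step 2: Use of Hypothesis \ref{hyp}.}
Under this hypothesis, $w_\alpha=Vg_\alpha$ with $g_\alpha\in C_b^\infty$. Put
\[
\tilde w_\alpha=\tfrac12(\partial_{\xi'}\psi^\theta+\partial_{\xi''}\psi^\theta)\,g_\alpha .
\]
The weight $\tilde w_\alpha-w_\alpha$ vanishes at $(\xi,u,v)=0$. Hence $(\tilde w_\alpha-w_\alpha)Q^\alpha_k$ is a sum of weights times monomials of order at least three. By Step 1 we may replace $w_\alpha$ by $\tilde w_\alpha$. Finally, $\Gamma^k[\tilde w_\alpha]$ is a sum of $d$ terms of the form \eqref{ell}.

\step{Step 3: Splitting the Wick products.}
Let $Q_k=X(\phi_k)\diamond X(\phi'_k)$. Telescoping gives
\begin{multline*}
Q_k=\sum_{j<j_*}\Big[X\big((S_j-S_{j+1})\phi_k\big)\diamond X(S_j\phi'_k)+X\big((S_j-S_{j+1})\phi'_k\big)\diamond X(S_{j+1}\phi_k)\Big]\\
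+X(S_{j_*}\phi_k)\diamond X(S_{j_*}\phi'_k).
\end{multline*}
The last term is $\cO(\Delta^2)$, so its contribution is negligible. Every other term has the form $\sk(X(c_k)b_k)$, and by \eqref{ibp},
\[
\Gamma^k\,\sk(X(c_k)b_k)=\sk\big(\Gamma^kX(c_k)b_k\big)+X(c_k)\,\partial_{\cC b_k}\Gamma^k .
\]
The first term on the right is the one in \eqref{main}. For the second, put $U_k=\partial_{\cC b_k}\delta\Gamma^k$. Proposition \ref{der}(ii) and Lemma \ref{scale}(i) give
\[
U_k=\cO_2(\Delta\ell^{2H-1}\tau^H),\qquad\partial_{\cC c_k}U_k=\cO_2(\Delta^2\ell^{4H-2}\tau^H).
\]
By \eqref{ibp} and \eqref{meyer},
\[
\sum_kU_kX(c_k)=\sk\Big(\sum_kU_kc_k\Big)+\sum_k\partial_{\cC c_k}U_k=\cO(\Delta\ell^{3H-3/2}\tau^H)+\cO(\Delta\ell^{4H-2}\tau^H).
\]
By \eqref{geo}, the sum of these terms over $j$ is negligible.
\end{proof}

\subsection{Interpolation of the schemes}\label{s4.3}
For $t\in[t_k,t_{k+1}]$ put
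\[
\beta_t=\delta x_{t_kt}-\frac{t-t_k}\Delta\,\delta x_{t_kt_{k+1}},\qquad\bar Y_t=Y_k+\frac{t-t_k}\Delta(Y_{k+1}-Y_k)+V(Y_k)\beta_t .
\]
The derivative of the bridge $\beta$ is deterministic, and
\begin{equation}\label{bridge}
\partial_{h_k}\beta=0,\qquad\sup_{t\in I_i}|\partial_\kappa\beta_t|\le\int_{I_i}|\kappa| .
\end{equation}
By Proposition \ref{der}(i) and \eqref{kolm}, the supremum norm of $\bar Y$ has moments bounded uniformly in $n$ and $\theta$.

\begin{lemma}\label{interp}
For every $p$, the supremum norms of $y^n-\bar Y^{E,n}$ and of $\bar Y^{W',n}-\bar Y^{W,2n}$ are $\lesssim\Delta^{4H-1}$ in $L^p$. The supremum norm of $\bar Y^{W,n}-y$ tends to zero in $L^p$.
\end{lemma}

\begin{proof}
In each of the first two pairs, the two paths agree at the times $t_k$. Let $o_k$ be the oscillation of $x$ on $I_k$. On that cell, both paths differ from $Y_k+V(Y_k)\delta x_{t_kt}$ by at most $C(o_k+\Delta^H)^2e^{Co_k}$. The maximum of this quantity over $k$ is $\lesssim\Delta^{2H-\ep}$ in $L^p$ for every $\ep>0$, and $2H>4H-1$. The last assertion follows from \eqref{wz} and the moment bounds.
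\end{proof}

We pass from $y^n$ to $y$ along the chain
\begin{equation}\label{chain}
y^n,\quad\bar Y^{E,n},\quad\bar Y^{W,n},\quad\bar Y^{W',n},\quad\bar Y^{W,2n},\quad\bar Y^{W',2n},\quad\bar Y^{W,4n},\ \dots
\end{equation}
Since $H>1/4$, we have $\sum_{i\ge0}(2^in)^{1-4H}\lesssim n^{1-4H}$. By Lemma \ref{interp}, it is therefore enough to prove each bound in Theorems \ref{thm:W} and \ref{thm:deg} for the pair $(\bar Y^0,\bar Y^1)$.

It is also enough to consider these two paths on a finite set $\TT\subset[0,1]$ containing the grid, provided that the constants do not depend on $\TT$. Indeed, their piecewise linear interpolations along $\TT$ converge uniformly in $L^p$ as the mesh of $\TT$ tends to zero. We put
\[
Z=Z^\theta=(Y^\theta,\beta|_\TT)
\]
and use the maximum norm. Then $\bar Y|_\TT=\Pi(Z)$, where the first two derivatives of the map $\Pi$ are bounded by $C(1+\max|\beta|)$.

\subsection{Convergence in Wasserstein distance}

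\begin{proof}[Proof of Theorem \ref{thm:W}]
By the bound on $d\Pi$ and H\"older's inequality, it suffices to show that $\cW_p(Z^0,Z^1)\lesssim\Delta^{4H-1}$ for all $p\ge2$.

\step{Step 1: Changing the velocity.}
We have $\partial_\theta\beta=0$ and $\partial_{h_k}\beta=0$. So Proposition \ref{decomp} gives
\[
\partial_\theta Z=(\rho,0)+\sum_{j<j_*}\sum\sk\Big(\sum_kG_k\,\partial_{h_k}Z\;b_k\Big),\qquad G_k=g(Y_k)X(c_k)=\cO(\Delta\ell^{H-1}).
\]
In each term at scale $\ell_j$, split $h=h^\hi+h^\lo$. Let $F\in C_c^\infty$. Apply \eqref{ibp} twice, using $\cC\tilde h=h^\lo$ and the symmetry of $d^2F$:
\begin{align*}
\E\,dF(Z)\big[\sk(G_k\,\partial_{h^\lo_k}Z\;b_k)\big]&=\E\Big[G_k\,d^2F(Z)\big[\partial_{\cC b_k}Z,\partial_{h_k^\lo}Z\big]\Big]\\
&=\E\,dF(Z)\big[\sk(G_k\,\partial_{\cC b_k}Z\;\tilde h_k)\big].
\end{align*}
Hence $\frac d{d\theta}\E F(Z)=\E\,dF(Z)[\zeta]$, where $\zeta=(\rho,0)+\sum_{j<j_*}\sum\zeta^j$ and
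\begin{equation}\label{zeta}
\zeta^j=\sk\Big(\sum_kG_k\,\partial_{h^\hi_k}Z\;b_k\Big)+\sk\Big(\sum_kG_k\,\partial_{\cC b_k}Z\;\tilde h_k\Big).
\end{equation}
In \eqref{zeta}, the path is differentiated only along functions with integral zero.

\step{Step 2: The $Y$-component.}
Proposition \ref{der}(iii) and Lemma \ref{scale}(ii) give
\[
G_k\,\partial_{h_k^\hi}\delta Y=\cO_2(\Delta\ell^{2H-1}\tau^\eta),\qquad G_k\,\partial_{\cC b_k}\delta Y=\cO_2(\Delta^2\ell^{4H-2}\tau^\eta).
\]
Apply \eqref{meyer} with $\Lambda\lesssim\Delta\ell^{2H-1}$ for the family $(b_k)$, and with $\Lambda\lesssim\Delta^{-1}$ for the family $(\tilde h_k)$. The increments of the $Y$-component of $\zeta^j$ are then
\[
\cO(\Delta\ell^{3H-3/2}\tau^\eta)+\cO(\Delta\ell^{4H-2}\tau^\eta).
\]
By \eqref{geo}, the $Y$-component of $\zeta$ is negligible.

\step{Step 3: The $\beta$-component.}
At time $t$, the $\beta$-component of $\zeta^j$ equals
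\[
\sum_k\partial_{h_k^\hi}\beta_t\;\sk(G_kb_k)+\sum_k\partial_{\cC b_k}\beta_t\;\sk(G_k\tilde h_k).
\]
By Lemma \ref{scale}, $\sk(G_kb_k)=\cO(\Delta^2\ell^{2H-2})$ and $\sk(G_k\tilde h_k)=\cO(\Delta\ell^{-1})$. Use \eqref{bridge} and the inequality $\sum_k\int_{I_i}|\kappa_k|\le\|\kappa\|_{L^1}$. In every $L^p$, the supremum over $t\in I_i$ is
\[
\lesssim\Delta^2\ell^{2H-2}\|h^\hi\|_{L^1}+\Delta\ell^{-1}\|\cC b\|_{L^1}\lesssim\Delta^2\ell^{2H-2}.
\]
The sum over $j$ is $\lesssim\Delta^{2H}$. Taking the maximum over the $n$ cells costs a factor $\Delta^{-\ep}$, with $\ep>0$ arbitrary. The result is again $\lesssim\Delta^{4H-1}$.

\step{Step 4: Conclusion.}
We have shown that $\|\zeta\|_p\lesssim\Delta^{4H-1}$, uniformly in $\theta$ and $\TT$. Lemma \ref{transport} concludes the proof.
\end{proof}

\subsection{Degenerate equations}

\begin{proof}[Proof of Theorem \ref{thm:deg}(i)]
Assume that $\sup\|dF\|+\mathrm{Lip}(dF)\le1$. Restrict $F$ to the finite-dimensional space of paths that are piecewise linear along $\TT$. After a mollification, which preserves the bounds, we may assume that $F$ is smooth. The first two derivatives of $\tilde F=F\circ\Pi$ are bounded by $C(1+\max|\beta|)^2$. By \eqref{main} and \eqref{ibp},
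\[
\frac d{d\theta}\E\tilde F(Z)=\E\,d\tilde F(Z)[(\rho,0)]+\sum_{j<j_*}\sum\E\sum_kd^2\tilde F(Z)\big[\partial_{\cC b_k}Z,\,(X(c_k)\Gamma^k,0)\big].
\]
The first term is $\lesssim\Delta^{4H-1}$. Let $\epsilon_k$ be independent random signs, independent of $x$. Then the expectation of the sum over $k$ equals
\[
\E\,d^2\tilde F(Z)[\zeta',(\zeta'',0)],\qquad\zeta'=\sum_k\epsilon_k\,\partial_{\cC b_k}Z,\quad\zeta''=\sum_k\epsilon_kX(c_k)\Gamma^k .
\]
If $U_k=\cO_2(r)$, Khintchine's inequality gives $\|\sum_k\epsilon_kU_k\|_p\lesssim\Delta^{-1/2}r$. Apply this to the increments, using Proposition \ref{der} and Lemma \ref{scale}, and then use \eqref{kolm}. We find that $\zeta''$ has norm $\lesssim\Delta^{1/2}\ell^{H-1}$ in $L^p$, and that the $Y$-component of $\zeta'$ has norm $\lesssim\Delta^{1/2}\ell^{3H-1}$.

By \eqref{bridge}, the $\beta$-component of $\zeta'$ is at most $\|\cC b\|_{L^1}\lesssim\Delta\ell^{2H-1}\le\Delta^{1/2}\ell^{3H-1}$. So each term at scale $\ell$ is $\lesssim\Delta\ell^{4H-2}$. Summing with \eqref{geo} and integrating in $\theta$ gives the result.
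\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deg}(ii)]
We use the localization method of \cite{BT}. It suffices to consider $f\in C_b^\infty$ with $\|f\|_\infty\le1$. Let $U=U^\theta=Y^\theta_n$. The interpolation errors of Lemma \ref{interp} vanish at time $1$, so we only need to bound $|\E f(U^1)-\E f(U^0)|$.

\step{Step 1: Localization.}
By \eqref{meyer}, each term of \eqref{main} at scale $\ell$ is $\cO(\Delta\ell^{2H-3/2})$ at time $1$. Hence $\partial_\theta U=\cO(\Delta^{2H-1/2})$. Summing along \eqref{chain} and using \eqref{wz}, we get
\[
U-y_1=\cO(\Delta^{2H-1/2}).
\]
Let $\sigma^\theta$ and $\sigma$ be the determinants of the Malliavin matrices of $U^\theta$ and $y_1$. Under H\"ormander's condition and for $H>1/4$, the variable $1/\sigma$ belongs to every $L^p$; this is established in the proof of the main theorem of \cite{CHLT}. Thus $1/\sigma=\cO(1)$ and $\sigma^\theta/\sigma-1=\cO(\Delta^{2H-1/2})$.

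Set $\Xi=\chi\big(4(\sigma^\theta/\sigma-1)\big)$. The variables $1-\Xi$ and $\partial_\theta\Xi$ are $\cO(1)$. Together with their Malliavin derivatives, they vanish outside the event $\{|\sigma^\theta/\sigma-1|\ge1/4\}$, whose probability is $\lesssim\Delta^K$ for every $K$. So both are $\cO(\Delta^K)$ for every $K$.

\step{Step 2: Integration by parts.}
Let $\vartheta\in C_b^\infty(\R)$ satisfy $\vartheta(s)=1/s$ for $s\ge1/2$. Let $M$ be the adjugate of the Malliavin matrix of $U$, multiplied by $\sigma^{-1}\vartheta(\sigma^\theta/\sigma)$. Then $M=\cO(1)$, and $M$ is the inverse of that matrix on $\{\sigma^\theta\ge\sigma/2\}$. If $G=\cO(r)$ vanishes on $\{\sigma^\theta<\sigma/2\}$, then
\[
\E[\partial_if(U)\,G]=\E\Big[f(U)\,\sk\Big(G\sum_{i'}M_{ii'}DU^{i'}\Big)\Big].
\]
The new factor is $\cO(r)$, and it vanishes on the same event because $\sk$ is local. We can thus iterate, and obtain
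\begin{equation}\label{loc}
|\E[\partial_if(U)\,G]|+|\E[\partial_i\partial_{i'}f(U)\,G]|\lesssim r .
\end{equation}

\step{Step 3: Conclusion.}
By \eqref{main} and the duality between $D$ and $\sk$,
\begin{multline*}
\frac d{d\theta}\E[f(U)\,\Xi]=\E[f(U)\,\partial_\theta\Xi]+\E[\nabla f(U)\cdot\rho_n\,\Xi]\\
+\sum_{j<j_*}\sum\E\sum_kX(c_k)\Big(\Xi\,\nabla^2f(U)\big[\partial_{\cC b_k}U,\Gamma^k_n\big]+\langle D\Xi,b_k\rangle_\cH\,\nabla f(U)\cdot\Gamma^k_n\Big).
\end{multline*}
Proposition \ref{der} and Lemma \ref{scale} give
\[
\sum_kX(c_k)\,\partial_{\cC b_k}U\otimes\Gamma^k_n=\cO\big(\Delta^{-1}\cdot\Delta\ell^{H-1}\cdot\Delta\ell^{3H-1}\big)=\cO(\Delta\ell^{4H-2}).
\]
Also, $\langle D\Xi,b_k\rangle_\cH=\cO(\Delta^K)$ for every $K$. Both $\Xi$ and $D\Xi$ vanish on $\{\sigma^\theta<\sigma/2\}$. By \eqref{loc} and \eqref{geo}, the derivative above is $\lesssim\Delta^{4H-1}$. Integrate in $\theta$, and remove $\Xi$ at $\theta=0$ and $\theta=1$ by Step 1.
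\end{proof}

\section{Optimality of the results}\label{s5}

\begin{proof}[Proof of Theorem \ref{thm:low}(i)]
Take $m=2$, $d=3$, $a=0$, $V_0=0$ and
\[
V_1=(1,0),\qquad V_2=(0,\cos z_1),\qquad V_3=(0,\sin z_1).
\]
Then $VV^*=\mathrm{Id}$ and $\partial V_jV_j=0$. The second coordinate of $y^n_1$ is
\[
N_n=\sum_k\big(\cos(x^1_{t_k})\,\delta x^2_{t_kt_{k+1}}+\sin(x^1_{t_k})\,\delta x^3_{t_kt_{k+1}}\big).
\]
Let $N$ be the second coordinate of $y_1$.

Put $\varphi(u)=1-e^{-u^{2H}/2}$ and $R_{kk'}=\E[\delta x^2_{t_kt_{k+1}}\delta x^2_{t_{k'}t_{k'+1}}]$. Since $\sum R_{kk'}=1$,
\[
\E N_n^2=1-\sum_{k\ne k'}\varphi(|t_k-t_{k'}|)R_{kk'} .
\]
For $k'-k=r\ge1$ we have $R_{kk'}=-H(1-2H)\int(\Delta-|u-t_r|)_+u^{2H-2}du$, and there are $n-r$ such pairs. Therefore
\[
\E N_n^2=1+2H(1-2H)\int_0^1\Theta_n(u)\,u^{2H-2}\,du ,
\]
where $\Theta_n$ is the piecewise linear interpolation on the grid of $\Theta(u)=(1-u)\varphi(u)$.

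The function $\varphi$ is increasing and concave, so $\Theta$ is concave and $0\le\Theta_n\le\Theta\le u^{2H}$. By Theorem \ref{thm:W} and dominated convergence, $\E N^2$ is given by the same formula with $\Theta$ in place of $\Theta_n$. Keeping only the first cell, we obtain
\begin{align*}
\E N^2-\E N_n^2&\ge2H(1-2H)\int_0^\Delta\Big(\Theta(u)-\frac u\Delta\Theta(\Delta)\Big)u^{2H-2}\,du\\
&\sim H(1-2H)\Big(\frac1{4H-1}-\frac1{2H}\Big)\Delta^{4H-1}.
\end{align*}
The constant is positive.

It remains to truncate the square. The function $f_R(u)=u^2(1-\chi(u/R))$ satisfies $|f_R'(u)|\le Cu^2/R$. Theorem \ref{thm:W} and the moment bounds give $|\E f_R(N_n)-\E f_R(N)|\le CR^{-1}\Delta^{4H-1}$. Hence $f(z)=z_2^2\,\chi(z_2/R)$ has the required property when $R$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}(ii)]
We add a drift to the rotation example used for Brownian motion in \cite[Example 1.7]{FL}. Identify $\R^2$ with $\mathbb C$, and take $d=1$ and $a=1$. Choose $V_0,V_1,L,g$ in $C_b^\infty$ such that, on the annulus $A=\{|\log|z||\le3\}$,
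\[
V_1(z)=iz,\qquad g(z)=\mathrm{Re}\,z/|z|,\qquad V_0(z)=g(z)z,\qquad L(z)=\log|z| .
\]
The fields $V_1$ and $[V_1,[V_1,V_0]]=-V_0$ span $\R^2$ at $a$, so H\"ormander's condition holds. The solution is $y_t=\exp(ix_t+\int_0^t\cos x_s\,ds)$. Consequently the smooth bounded functional
\[
G(u)=L(u_1)-\int_0^1g(u_s)\,ds
\]
satisfies $G(y)=0$.

Write $\nu_k=\delta x_{t_kt_{k+1}}$ and $q_l=\sum_{k<l}(\nu_k^2-\Delta^{2H})$. As long as the scheme stays in $A$,
\[
y^n_{t_{k+1}}=y^n_{t_k}\big(1+i\nu_k-\tfrac12\Delta^{2H}+\Delta g(y^n_{t_k})\big).
\]
If moreover $n$ is large and $\max_k|\nu_k|\le1/2$, then
\[
\log|y^n_{t_l}|=\frac12q_l+\Delta\sum_{k<l}g(y^n_{t_k})+O\Big(\sum_k(\nu_k^4+\Delta^{4H})\Big).
\]
The last term has expectation $O(\Delta^{4H-1})=o(\Delta^{2H-1/2})$. By Lemma \ref{dec}(ii), hypercontractivity and \eqref{kolm}, we have $\|\max_l|q_l|\|_p\lesssim\Delta^{2H-1/2}$. The largest oscillation of $x$ on a cell is $o(\Delta^{2H-1/2})$ in probability, because $H>2H-\frac12$. By induction on $l$, the scheme stays in $A$ with probability tending to one, and
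\[
\Delta^{1/2-2H}\big(G(y^n)-\tfrac12q_n\big)\longrightarrow0\quad\text{in probability}.
\]

Now $\E q_n^2=2\sum_{k,k'}(\E\nu_k\nu_{k'})^2\ge2\Delta^{4H-1}$. By hypercontractivity and the Paley--Zygmund inequality, $\PP(|q_n|\ge\Delta^{2H-1/2})$ is bounded away from zero. The functional $F=|G|^\alpha$ has the stated regularity, and for large $n$ it satisfies
\[
\E F(y^n)-\E F(y)=\E|G(y^n)|^\alpha\ge c\,\Delta^{\alpha(2H-1/2)} .\qedhere
\]
\end{proof}

\end{document}
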